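\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\reals{\mathbb{R}}
\def\xh{\hat{x}}
\def\qh{\hat{q}}
\def\w{\omega}
\def\e{\varepsilon}
\def\dpp{\widetilde{dp}\,}
\def\K{\mathbb{K}}
\def\Qs{Q^{\rm soft}}
\def\Qh{Q^{\rm hard}}
\def\Re{{\rm Re}\,}

\begin{document}

\title{Asymptotic symmetries from soft scalars in even and odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the symmetry generated by the charges of the leading soft scalar theorem, for a massless scalar with cubic and Yukawa couplings in any dimension $D\geq 6$. The charges are large-scale limits of linear functions of the Cauchy data. In the full nonlinear classical theory we prove that they are conserved. We also prove that the transformations they generate become trivial in bounded regions, while rotating the phases of the incoming and outgoing particles by the soft factor. With the Yukawa coupling alone these transformations exponentiate to an abelian group. A cubic self-coupling obstructs the exponentiation.
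\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The leading soft theorem for a massless scalar is equivalent to the conservation of infinitely many charges. This was found in four dimensions by Campiglia, Coito and Mizera \cite{ccm}. Campiglia and Coito \cite{cc} treated higher even dimensions, where they expressed the charges in terms of the fields at null and timelike infinity. Their analysis holds at tree level and assumes asymptotic expansions for the fields. Both papers leave open which symmetry the charges generate.

The main answer proposed since then identifies the charges with large gauge charges of a dual two-form in four dimensions \cite{cfhs,fh} (see also \cite{ht}). The duality requires $d{*}d\varphi=0$, which the couplings responsible for the soft theorem violate, so it describes the free or asymptotic field. Subleading and logarithmic scalar charges have been obtained from matching conditions, without an underlying symmetry \cite{bgp,bgl}. In odd dimensions, asymptotic fields and matching have been studied for the scalar in \cite{sw,fuhe} and for the Maxwell field in \cite{hm,rx}.

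Here we construct the symmetry in the interacting classical theory, for every $D\geq6$. We write the charge as the $R\to\infty$ limit of the symplectic product of $\varphi$ with a free wave $f_R$ of wavelength $R$ and amplitude $1/R$. The corresponding canonical transformation adds $f_R$ to the Cauchy data. The added wave disappears from any bounded region as $R \to \infty$, but it acts on each particle for a time of order $R$ and so leaves a finite phase. We obtain the following results.
\begin{enumerate}
\item The conservation law holds nonperturbatively, with no expansion assumed at null or timelike infinity. The relation $\sigma=\K Q$ of \cite{cc} extends to odd $D$.
\item The infinitesimal transformation acts on both the in and out data of the nonlinear theory by the phase rotation associated with the hard charge.
\item Without the $\varphi^3$ coupling the same is true of the finite transformations.
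\item With the $\varphi^3$ coupling the finite transformations do not preserve regular scattering solutions.
\end{enumerate}

Several ingredients are borrowed. The formal action of the hard charge on asymptotic modes can be read off from \cite{ccm}, and the phase is the familiar eikonal one. Defining charges at infinity by rescaled smearing functions goes back to work on electrodynamics \cite{buchholz,herdegen}. Long-wavelength modes were used to derive soft photon and graviton theorems in \cite{ms}. The new part is the control of the limit $R\to\infty$ on exact solutions, jointly with $t\to\pm\infty$.

Section \ref{sec2} introduces the solutions and the regulated charges, and section \ref{sec3} proves the conservation law. Infinitesimal transformations are treated in section \ref{sec4} and finite ones in section \ref{sec5}. The linear estimates and two calculations are placed in appendices.

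We write $D=n+1=2m+2$, so that $n\geq5$ and $m\geq 2$ is an integer or a half-integer. The metric is mostly plus, $r=|\vec x|$, and $\hat u(\vec p)=\int e^{-i\vec p\cdot\vec x}u\,d^nx$. Mixed norms such as $L^2L^\nu$ have time as the outer variable. The symbol $\lesssim$ denotes an inequality up to a constant independent of $R$ and of the time interval.

\section{Soft theorem charge} \label{sec2}

\subsection{Scattering solutions}

The model is that of \cite{cc}: a massless real field $\varphi$ and a real field $\psi$ of mass $\mu>0$, with interaction $\frac{g}{3!}\varphi^3+\frac{g'}{2}\varphi\psi^2$. Setting $P_\kappa=\partial_t^2-\Delta+\kappa^2$, the equations for $U=(\varphi,\psi)$ read
\be
P_0\varphi=J:=\frac g2\varphi^2+\frac{g'}2\psi^2,\qquad P_\mu\psi=g'\varphi\psi. \label{eom}
\ee
For a field $u$ of mass $\kappa$, let $E=\sqrt{\kappa^2+\vec p^{\,2}}$ and $\vec v=\vec p/E$, regarded also as Fourier multipliers. The \emph{profile} of $u$ is
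\be
\alpha_u(t)=e^{itE}(u+iE^{-1}\partial_tu).
\ee
It satisfies
\be
u=\Re e^{-itE}\alpha_u,\qquad \partial_t\alpha_u=iE^{-1}e^{itE}P_\kappa u. \label{profile}
\ee
The \emph{amplitude} $A_u=E\hat\alpha_u$ is the usual mode coefficient:
\be
u=\int\dpp A_u\,e^{ip\cdot x}+c.c.,\qquad \dpp=\frac{d^np}{(2\pi)^n2E}.
\ee
The $L^2(d^np)$ norm of $A_u$ is a constant multiple of the free energy norm of $u$.

Fix $N=2n$ and $\nu=2n/3$. We call a global solution \emph{dispersive} if its profiles are continuous in time with values in $H^{N+1}(\reals^n)$ and
\be
\varphi,\psi\in L^2(\reals;L^{\nu}(\reals^n)). \label{disp}
\ee
The norm in (\ref{disp}) is not required to be small. The following is proved in appendix \ref{appA}.

\begin{proposition} \label{prop1}
(a) The profiles of a dispersive solution converge in $H^{N+1}$ as $t\to\pm\infty$.

(b) Initial profiles that are sufficiently small in $H^{N+1}$ give a dispersive solution. For $D=6$ we also require their derivatives along the rotations $L_{ij}=x_i\partial_j-x_j\partial_i$ to be small in $H^{N+1}$.
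\end{proposition}

We denote the limits of $A_\varphi$ and $A_\psi$ by $a_\pm$ and $b_\pm$. These are the out and in data. Part (b) allows Coulomb tails $\varphi\sim r^{2-n}$, $\partial_t\varphi\sim r^{1-n}$ with smooth angular dependence. Indeed, for $n\geq5$ the first is square integrable at infinity, and the second lies there in $L^{2n/(n+2)}\subset\dot H^{-1}$.

\subsection{Regulated charge}

Let $q=(1,\qh)$. The charge of \cite{ccm,cc}, smeared with a smooth real function $\e$ on $S^{n-1}$, is $Q[\e]=\Qs[\e;a]+\Qh[\e;a,b]$, where
\begin{align}
\Qs[\e;a]&=\lim_{\w\to0}\int d\qh\,\e(\qh)\,\w\,\Re a(\w\qh), \label{Qs}\\
\Qh[\e;a,b]&=\frac g2\int\dpp\Lambda(p)|a(\vec p)|^2+\frac{g'}2\int\dpp\Lambda(p)|b(\vec p)|^2 . \label{Qh}
\end{align}
Here $\Lambda$ is the smeared soft factor, defined for future causal $x$ by
\be
\Lambda(x)=\int d\qh\,\frac{\e(\qh)}{-q\cdot x}. \label{Lam}
\ee
The integral converges also for null $x$ because $n>3$. Note that $\Lambda(p)=\Lambda(1,\vec v)/E$.

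Choose a real $c\in C_c^\infty((0,\infty))$ with $\int c=1$, and put $h(s)=\int c(\w)\,\w\sin(\w s)\,d\w$. Then $h$ is an odd Schwartz function with $\int_0^\infty h=1$. Define
\be
f(x)=\int d\qh\,\e(\qh)\,h(-q\cdot x),\qquad f_R(x)=R^{-1}f(x/R),\quad R\geq1. \label{fR}
\ee
The function $f$ solves $P_0f=0$ and is odd under $x\to-x$. Its Fourier data are smooth and supported in an annulus. By the standard dispersive estimate, $f$ and each of its derivatives are $O((1+|t|)^{-(n-1)/2})$, hence $O((1+|t|)^{-2})$. In particular
\be
\|f_R\|_{L^\infty}\lesssim R^{-1},\qquad \|f_R\|_{L^1W^{N,\infty}}\lesssim1. \label{fbound}
\ee
Since $h$ is odd, the two oriented integrals along a ray agree:
\be
\int_0^{\pm\infty}ds\,f(sx)=\Lambda(x)\qquad\text{for $x$ future causal}. \label{ray}
\ee
Equivalently, $\Lambda=\int_0^\infty f_R\,dR/R$. Thus $f_R$ is the part at scale $R$ of a homogeneous solution of degree $-1$, which is the type of field that enters the spacetime current of \cite{cc}.

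The regulated charge at time $t$ is
\be
Q_R[\e](t)=\int d^nx\,(\varphi\,\partial_tf_R-f_R\,\partial_t\varphi), \label{QR}
\ee
and $Q_R[\e]$ without argument means $t=0$. The same pairing with $e^{i\w(t-\qh\cdot\vec x)}$ in place of $f_R$ equals $iA_\varphi(t,\w\qh)$. Hence $Q_R[\e](t)=\Qs_R[\e;A_\varphi(t)]$, where
\be
\Qs_R[\e;a]=\int d\qh\,\e(\qh)\int d\w\,c(\w)\,\frac\w R\,\Re a(\w\qh/R).
\ee
This is (\ref{Qs}) averaged over frequencies of order $1/R$. We define $\Qs$ as its limit $R\to\infty$, which agrees with (\ref{Qs}) whenever the limit there exists.

\section{Conservation of the charges} \label{sec3}

\subsection{Soft and hard parts}

\begin{theorem} \label{thm1}
For every dispersive solution, every $\e$ and both signs,
\be
\lim_{R\to\infty}\big(Q_R[\e]-\Qs_R[\e;a_\pm]\big)=\Qh[\e;a_\pm,b_\pm]. \label{cons}
\ee
If one of $Q_R[\e]$, $\Qs_R[\e;a_+]$, $\Qs_R[\e;a_-]$ converges, then all three do, and
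\be
\Qs[\e;a_-]+\Qh[\e;a_-,b_-]=\lim_{R\to\infty}Q_R[\e]=\Qs[\e;a_+]+\Qh[\e;a_+,b_+].
\ee
\end{theorem}

The proof rests on the following limit, derived in appendix \ref{appB}. For $u=\varphi$ or $u=\psi$,
\be
\lim_{R\to\infty}\int_0^{\pm\infty}dt\,e^{itE}\big(f_R(t)u(t)\big)=\frac12\Lambda(1,\vec v)\,\alpha_u(\pm\infty)\quad\text{in }L^2(\reals^n). \label{key}
\ee

The field equation gives $\frac d{dt}Q_R[\e](t)=-\int f_RJ\,d^nx$. For fixed $R$, $\Qs_R$ is continuous on $L^2(d^np)$. Therefore
\be
Q_R[\e]-\Qs_R[\e;a_\pm]=\int_0^{\pm\infty}dt\int d^nx\,f_RJ. \label{flux}
\ee
Write $\alpha=\alpha_u(\pm\infty)$. The terms on the right are multiples of $\int dt\,\langle u,f_Ru\rangle$. We may replace the first $u$ by $\Re e^{-itE}\alpha$, since with $t=Rs$ the error is bounded by a constant times
\be
\int\frac{ds}{(1+|s|)^2}\,\|\alpha_u(Rs)-\alpha\|_{L^2},
\ee
which tends to zero by dominated convergence. Then (\ref{key}) gives
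\be
\int_0^{\pm\infty}dt\,\langle u,f_Ru\rangle\to\frac12\langle\alpha,\Lambda(1,\vec v)\alpha\rangle=\int\dpp\Lambda(p)|A_u(\pm\infty,\vec p)|^2 .
\ee
This is finite because $\Lambda(1,\vec v)$ is bounded. Substitution in (\ref{flux}) proves (\ref{cons}), and the rest of the theorem follows at once.

Subtracting the two cases of (\ref{cons}) gives the classical soft theorem. It thus holds for every dispersive solution, even if the in and out soft charges do not exist separately.

\subsection{Relation to the Coulomb field} \label{secsigma}

Suppose now that the data have a Coulomb tail,
\be
\varphi(0,\vec x)=\frac{\chi_0(\xh)+o(1)}{r^{n-2}},\qquad\partial_t\varphi(0,\vec x)=\frac{\chi_1(\xh)+o(1)}{r^{n-1}}, \label{tail}
\ee
uniformly in $\xh$, with $\chi_0,\chi_1$ smooth. A subscript $l$ will denote the component in the spherical harmonics of degree $l$, and $C_l$ is the Gegenbauer polynomial of index $(n-2)/2$.

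\begin{proposition} \label{prop2}
For a dispersive solution satisfying (\ref{tail}), $R^{n-2}\varphi(Rx)$ converges as a distribution in the region $r>|t|$. The part of the limit that is even under $x\to-x$ has the form
\be
\Phi(x)=\frac1{r^{n-2}}\sum_l\frac{C_l(t/r)}{C_l(1)}\,\sigma_l(\xh) \label{Phi}
\ee
with $\sigma=\sum_l\sigma_l$ smooth. Moreover $Q_R[\e]\to\int d\qh\,\e(\qh)Q(\qh)$, where
\be
\sigma=\K Q,\qquad\K=\frac{\Gamma(l+2m-1)}{(4\pi)^m\,\Gamma(m)\,l!}\quad\text{on harmonics of degree }l. \label{sigQ}
\ee
The inverse of $\K$ has the kernel $2(m-1)/(1-\qh\cdot\xh)$.
\end{proposition}

The derivation is in appendix \ref{appC}. On the future and past light cones $r^{D-3}\Phi$ equals $\sigma(\xh)$ and $\sigma(-\xh)$ respectively. So $\sigma$ is the antipodally matched Coulombic aspect, here reached from spatial infinity, whereas \cite{cc} reach it along null infinity. For even $D$, $\K$ is exactly the differential operator of \cite{cc}. For odd $D$ it is a nonlocal operator, again of order $D-4$.

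\section{Infinitesimal symmetry} \label{sec4}

The regulated charge is linear in the Cauchy data, so its Hamiltonian flow is a translation. With the convention $\delta F=\{Q_R[\e],F\}$, the flow for unit parameter is
\be
T_R^\e:\quad(\varphi,\partial_t\varphi)\big|_{t=0}\mapsto(\varphi+f_R,\partial_t\varphi+\partial_tf_R)\big|_{t=0}, \label{T}
\ee
with the data of $\psi$ unchanged. These canonical transformations obey $T_R^\e T_R^{\e'}=T_R^{\e+\e'}$. The charges Poisson-commute, because $f(0,\vec x)$ is odd and $\partial_tf(0,\vec x)$ is even in $\vec x$.

Let $(\delta\varphi,\delta\psi)$ be the variation of a solution under the infinitesimal form of (\ref{T}). It solves the equations linearized about $U$, with initial data those of $(f_R,0)$. Let $a_{f_R}$ be the constant amplitude of $f_R$, which is supported at frequencies of order $1/R$.

\begin{theorem} \label{thm2}
For every dispersive solution and all $g,g'$, the variation has asymptotic amplitudes $\delta a_\pm,\delta b_\pm$. As $R\to\infty$,
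\be
\delta a_\pm-a_{f_R}\to\frac{ig}2\Lambda(p)\,a_\pm,\qquad\delta b_\pm\to\frac{ig'}2\Lambda(p)\,b_\pm\qquad\text{in }L^2(d^np). \label{inf}
\ee
On bounded time intervals $(\delta\varphi-f_R,\delta\psi)\to0$ in the energy norm, while $f_R\to0$ uniformly.
\end{theorem}

The limits in (\ref{inf}) are the brackets $\{\Qh,a\}$ and $\{\Qh,b\}$, as follows from $\{b(\vec p),\bar b(\vec p\,')\}=-i(2\pi)^n2E\,\delta(\vec p-\vec p\,')$ and its analogue for $a$. The term $a_{f_R}$ is $\{\Qs_R,a\}$. Thus the symmetry shifts the soft modes and rotates the hard ones, in the same way in the past and in the future.

To prove the theorem, set $W=(w,\xi)=(\delta\varphi-f_R,\delta\psi)$. It has zero data and satisfies
\be
P_0w=g\varphi w+g'\psi\xi+gf_R\varphi,\qquad P_\mu\xi=g'\psi w+g'\varphi\xi+g'f_R\psi. \label{lin}
\ee
We use the norm $X_0$ of appendix \ref{appA}, which controls the energy and the $L^2L^{\nu_1}$ norm, where $1/\nu+1/\nu_1=1/2$. Write $UW$ for the terms in (\ref{lin}) that contain $W$. On any time interval $I$,
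\be
\|UW\|_{L^1(I)L^2}\lesssim\|U\|_{L^2(I)L^\nu}\|W\|_{X_0(I)}. \label{UW}
\ee
By (\ref{disp}) the time axis splits into finitely many intervals on which $\|U\|_{L^2L^\nu}$ is small enough to absorb (\ref{UW}) in the linear estimate (\ref{linest}). Iterating over them gives, for any interval $I\ni0$,
\be
\|W\|_{X_0(I)}\lesssim\|f_RU\|_{L^1(I)L^2}.
\ee
By (\ref{fbound}) the right side is $O(1)$ for $I=\reals$ and $O(T/R)$ for $I=[-T,T]$. This proves the last claim of the theorem. It also gives
\be
\|UW\|_{L^1L^2}\lesssim T/R+\|U\|_{L^2(|t|>T)L^\nu}.
\ee
Letting $R\to\infty$ and then $T\to\infty$ shows that $UW\to0$ in $L^1L^2$.

All sources in (\ref{lin}) lie in $L^1L^2$, so by (\ref{profile}) the amplitudes of $W$ converge as $t\to\pm\infty$. Only the last term of each equation survives as $R\to\infty$. For example, by (\ref{key}),
\be
E\alpha_w(\pm\infty)=ig\int_0^{\pm\infty}dt\,e^{itE}(f_R\varphi)+o(1)\to\frac{ig}2\Lambda(1,\vec v)\,\alpha_\varphi(\pm\infty).
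\ee
The Fourier transform of this is the first limit in (\ref{inf}). The second follows in the same way.

The proofs of Proposition \ref{prop1} and Theorems \ref{thm1} and \ref{thm2} apply componentwise to several massless fields with a totally symmetric coupling $\frac1{3!}C_{IJK}\varphi^I\varphi^J\varphi^K$. The parameter then carries an index, and the hard action is $\delta a^J=\frac i2C_{IJK}\Lambda^Ia^K$. This includes the bi-adjoint scalar theory considered as a motivation in \cite{cc}.

\section{Finite transformations} \label{sec5}

Given a dispersive solution $U$, let $U^R=(\varphi^R,\psi^R)$ be the solution of the nonlinear equations whose data are the image under $T_R^\e$ of the data of $U$. No smallness is assumed for $\e$.

\subsection{Yukawa theory}

\begin{theorem} \label{thm3}
Let $g=0$. For all sufficiently large $R$, $U^R$ exists for all time and has asymptotic amplitudes $a_\pm^R,b_\pm^R$. As $R\to\infty$,
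\be
a^R_\pm-a_{f_R}\to a_\pm,\qquad b^R_\pm\to e^{\frac i2g'\Lambda(p)}\,b_\pm\qquad\text{in }L^2(d^np). \label{fin}
\ee
On bounded time intervals $U^R-(f_R,0)\to U$ in the energy norm.
\end{theorem}

We first build an approximate solution and then correct it, using the norms $Y_N$ and $X_N$ of appendix \ref{appA}. We treat $t\geq0$. The case $t\leq0$ is the same and gives the same phase by (\ref{ray}).

Let $\beta=\alpha_\psi(+\infty)\in H^{N+1}$. In terms of the Fourier multiplier $G(s)=f(s,s\vec v)$, define
\be
B(s)=\exp\Big(\frac{ig'}{2E}\int_0^sG(s')\,ds'\Big)\beta,\qquad\zeta_R(t)=\Re e^{-itE}\big(B(t/R)-\beta\big). \label{zeta}
\ee
Then $B'=ig'GB/(2E)$ and $B(\infty)=e^{ig'\Lambda(p)/2}\beta$. The decay of $f$ and its derivatives gives
\be
\|B'(s)\|_{H^{N+1}}+\|B''(s)\|_{H^{N+1}}\lesssim(1+s)^{-2}. \label{Bbound}
\ee
The Cauchy data of $\zeta_R$ vanish, since $G(0)=f(0)=0$. The profile of $\zeta_R$ is $B(t/R)-\beta+O(R^{-1}(1+t/R)^{-2})$ in $H^{N+1}$. It therefore tends to $B(\infty)-\beta$ as $t\to\infty$, and to zero as $R\to\infty$ for bounded $t$.

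Although $\zeta_R$ has energy of order one at late times, it is already dispersed when it is created. Writing $B(t/R)-\beta=\int_0^{t/R}B'(s)ds$ and using Minkowski's inequality,
\be
\|\zeta_R\|_{Y_N}\leq\int_0^\infty ds\,\|e^{-itE}B'(s)\|_{Y_N([Rs,\infty))}\to0. \label{zsmall}
\ee
Indeed, the integrand is $O((1+s)^{-2})$ by (\ref{linest}) and (\ref{Bbound}), and tends to zero for each $s>0$.

Next we show that
\be
P_\mu\zeta_R-g'f_R(\psi+\zeta_R)\to0\quad\text{in }L^1H^N. \label{res}
\ee
Direct differentiation gives, with $s=t/R$,
\be
P_\mu\zeta_R=\frac{g'}R\,\Re e^{-itE}G(s)B(s)+\frac1{R^2}\,\Re e^{-itE}B''(s). \label{Pzeta}
\ee
The last term is $O(1/R)$ in $L^1H^N$. On the other hand,
\be
f_R(\psi+\zeta_R)=f_R\,\Re e^{-itE}B(s)+f_R\,\Re e^{-itE}(\alpha_\psi(t)-\beta).
\ee
The last term here tends to zero in $L^1H^N$ by Proposition \ref{prop1} and dominated convergence in $s$. The difference of the remaining terms has $L^1H^N$ norm at most
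\be
|g'|\int_0^\infty ds\,\big\|f(s,\vec x/R)\,e^{-iRsE}B(s)-e^{-iRsE}G(s)B(s)\big\|_{H^N}.
\ee
This integrand is $O((1+s)^{-2})$. It tends to zero for each $s>0$ by (\ref{vel}), applied to $B(s)$ and its spatial derivatives, since derivatives falling on $f(s,\vec x/R)$ cost a factor $1/R$. This proves (\ref{res}).

The pair $(\varphi+f_R,\psi+\zeta_R)$ has the data of $U^R$. It solves (\ref{eom}) up to the errors
\be
e_1=-g'\psi\zeta_R-\frac{g'}2\zeta_R^2,\qquad e_2=P_\mu\zeta_R-g'f_R(\psi+\zeta_R)-g'\varphi\zeta_R .
\ee
Both tend to zero in $L^1H^N$, by (\ref{zsmall}), (\ref{res}), (\ref{Ufinite}) and the product estimate (\ref{prod}). Now write $U^R=(\varphi+f_R+w,\ \psi+\zeta_R+\xi)$. The correction $W=(w,\xi)$ has zero data and must solve
\be
\begin{aligned}
P_0w&=g'(\psi+\zeta_R)\xi+\tfrac12g'\xi^2-e_1,\\
P_\mu\xi&=g'(\varphi+f_R)\xi+g'(\psi+\zeta_R)w+g'w\xi-e_2 .
\end{aligned} \label{corr}
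\ee
Every product in (\ref{corr}) contains a massive factor, so (\ref{prod}) applies to all of them except $f_R\xi$. That term is bounded in $L^1H^N$ by $\|f_R\|_{L^1W^{N,\infty}}\|\xi\|_{L^\infty H^N}$.

Fix a small $\eta>0$. By (\ref{fbound}), (\ref{zsmall}) and (\ref{Ufinite}), for large $R$ we can split $[0,\infty)$ into at most $k$ intervals, with $k$ independent of $R$, on each of which
\be
\|U\|_{Y_N}+\|\zeta_R\|_{Y_N}+\|f_R\|_{L^1W^{N,\infty}}\leq\eta .
\ee
On such an interval $I$, with left endpoint $t_0$, the Duhamel map of (\ref{corr}) has $X_N(I)$ norm at most
\be
C\Big(\|E\alpha_W(t_0)\|_{H^N}+\|(e_1,e_2)\|_{L^1H^N}+\eta\|W\|_{X_N(I)}+\|W\|_{X_N(I)}^2\Big),
\ee
and differences obey the corresponding bound. For $C\eta\leq1/4$ and small first two terms, the map is a contraction on a ball of radius $2C$ times those terms. After $k$ steps we obtain a solution on $[0,\infty)$ with
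\be
\|W\|_{X_N}\lesssim\|(e_1,e_2)\|_{L^1H^N}\to0 .
\ee
The sources in (\ref{corr}) lie in $L^1H^N$, so the amplitudes of $W$ converge as $t\to\infty$, and their limits vanish as $R\to\infty$. Together with the profile of $\zeta_R$ found above, this proves Theorem \ref{thm3}.

The action (\ref{fin}) does not depend on the regulator $c$. It is free on data with $b_+\neq0$, provided $g'\neq0$. To see this, note that $\Lambda(p)$ is real analytic on the mass shell and is $O(1/E)$. If the phase equals one on a set of positive measure, then $\Lambda(p)$ is constant and hence zero. By continuity $\Lambda(1,\xh)=\K^{-1}\e/(2m-2)$ vanishes, so $\e=0$.

The energy of $f_R$ grows like $R^{D-5}$, so the limiting transformation leads out of the finite-energy phase space. The construction also supplies the enlarged phase space on which it acts. Let $\Omega=\int(\delta_1\varphi\,\partial_t\delta_2\varphi+\delta_1\psi\,\partial_t\delta_2\psi)\,d^nx-(1\leftrightarrow2)$ be the symplectic form. By (\ref{QR}) and the commutativity of the charges, its pull-back under $(U,\e)\mapsto T_R^\e U$ is $\Omega+\delta_1Q_R[\delta_2\e]-\delta_2Q_R[\delta_1\e]$. On variations with tails (\ref{tail}) this converges to
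\be
\Omega+\int d\qh\,\big(\delta_1Q\,\delta_2\e-\delta_2Q\,\delta_1\e\big). \label{Omext}
\ee
Thus $\e$ is a Goldstone coordinate conjugate to $Q(\qh)$, and $Q$ generates its translations. Theorem \ref{thm3} assigns to the point $(U,\e)$ the local fields of $U$ and the hard data $(a_\pm,e^{ig'\Lambda/2}b_\pm)$.

\subsection{Obstruction in $\varphi^3$ theory}

When $g\neq0$, the term $gf_R^2\sim R^{-2}$ dominates the second derivatives of $f_R$, which are of order $R^{-3}$. It is absent from the linearized equations but destroys the finite transformation.

\begin{theorem} \label{thm4}
Let $g\neq0$ and $\e\neq0$. If $gg'\geq0$, in particular in pure $\varphi^3$ theory, then for all sufficiently large $R$ the solution $U^R$ fails to exist on the whole interval $|t|\leq R$. If $gg'<0$, there is no sequence $R\to\infty$ along which $U^R$ exists on $|t|\leq R$ with $\sup_{|t|\leq R}\|\psi^R(t)\|_{L^2}$ bounded.
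\end{theorem}

We use the rescaled test function method \cite{mp}. Suppose the solutions exist along a sequence $R\to\infty$, with $\psi^R$ bounded in $L^2$ if $gg'<0$. The field $F_R(x)=R\,\varphi^R(Rx)$ satisfies, on $|t|<1$,
\be
P_0F_R=\frac{gR}2F_R^2+\frac{g'}2R^3\,\psi^R(Rx)^2. \label{resc}
\ee
Take $\chi\in C_c^\infty(\{|t|<1\})$ with $0\leq\chi\leq1$, and put $M=\|\chi^2F_R\|_{L^2(\reals^D)}$. Since $|P_0\chi^4|\lesssim\chi^2$, integration by parts gives $|\int\chi^4P_0F_R|\lesssim M$.

If $gg'\geq0$, the two terms on the right of (\ref{resc}) have the same sign, so
\be
RM^2\lesssim\int\chi^4|P_0F_R|\lesssim M .
\ee
If $gg'<0$, the second term has $L^1(\{|t|<1\})$ norm $O(R^{3-n})=O(R^{-2})$, so $RM^2\lesssim M+R^{-2}$. In both cases $M=O(1/R)$ and $\int\chi^4|P_0F_R|=O(1/R)$. Therefore, for every $\eta\in C_c^\infty(\{|t|<1\})$,
\be
\int_{t=0}(F_R\,\partial_t\eta-\eta\,\partial_tF_R)=\int_{t>0}(\eta\,P_0F_R-F_R\,P_0\eta)\to0 .
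\ee
So the Cauchy data of $F_R$ tend to zero as distributions.

But these data differ from those of $f$ by $R\varphi(0,R\vec x)$ and $R^2(\partial_t\varphi)(0,R\vec x)$, whose $L^2$ norms are $O(R^{1-n/2})$ and $O(R^{2-n/2})$. Hence $f=0$, and so $\e=0$. This contradiction proves the theorem.

The bound on $M$ did not use the form of the data. For $gg'\geq0$ it shows that no family of global solutions can carry a mode of amplitude $1/R$ and size $R$. The obstruction therefore cannot be removed by choosing another profile $f$.

\section{Conclusions}

In every dimension $D\geq6$ the soft scalar charges are conserved by the nonlinear classical evolution, and they generate the large-scale limits of the canonical transformations (\ref{T}). These limits have the properties familiar from large gauge transformations in electrodynamics. They leave local observables unchanged, shift the soft modes, and multiply the in and out particles by the same momentum-dependent phase. No local gauge invariance is needed. In the Yukawa theory they form an abelian group labelled by functions on the sphere. With a $\varphi^3$ coupling the construction gives only the infinitesimal symmetry.

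The results are classical and say nothing about loop corrections. They also leave out $D=4$ and $D=5$, where the Coulomb tail is not square integrable. For $g\neq0$ this reflects a real difference, since already in $D=5$ arbitrarily small data can blow up \cite{tw}.

\appendix

\section{Dispersive estimates and Proposition \ref{prop1}} \label{appA}

We use the Strichartz estimates, including endpoints, for the wave equation \cite{kt} and the Klein--Gordon equation \cite{mno,zz}. Let $\vartheta=0$ if $\kappa=0$, and $\vartheta\in\{0,1\}$ if $\kappa>0$. For $n\geq5$, $j\geq2$ and $2\leq k<\infty$,
\be
\|e^{-itE}\alpha\|_{L^jL^k}\lesssim\|E^\gamma\alpha\|_{L^2}\quad\text{if}\quad\frac2j\leq(n-1+\vartheta)\Big(\frac12-\frac1k\Big),\quad\gamma=(n+\vartheta)\Big(\frac12-\frac1k\Big)-\frac1j . \label{str}
\ee
Put $\nu_1=2n/(n-3)$ and $\nu_2=2n/(n-2)$. For $j=2$, the choice $k=\nu_1$, $\vartheta=0$ gives $\gamma=1$, and $k=\nu_2$, $\vartheta=1$ gives $\gamma=\frac12+\frac1n<1$.

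Let $Y_k$ be $L^2W^{k,\nu_1}$ for a massless field and $L^2(W^{k,\nu_1}\cap W^{k,\nu_2})$ for a massive one. Set $\|u\|_{X_k}=\|E\alpha_u\|_{L^\infty H^k}+\|u\|_{Y_k}$. By (\ref{profile}), (\ref{str}) and Minkowski's inequality, for $t_0\in I$,
\be
\|u\|_{X_k(I)}\lesssim\|E\alpha_u(t_0)\|_{H^k}+\|P_\kappa u\|_{L^1(I)H^k}. \label{linest}
\ee

We need two product estimates. Since $1/\nu+1/\nu_1=1/2$, the Moser inequality gives
\be
\|u_1u_2\|_{H^N}\lesssim\|u_1\|_{L^\nu}\|u_2\|_{W^{N,\nu_1}}+\|u_2\|_{L^\nu}\|u_1\|_{W^{N,\nu_1}}. \label{moser}
\ee
If $u_2$ is massive, we also have
\be
\|u_1u_2\|_{L^1H^N}\lesssim\|u_1\|_{Y_N}\|u_2\|_{Y_N}. \label{prod}
\ee
To see this, expand by the Leibniz rule. If $u_2$ carries at most $N/2=n$ derivatives, place that factor in $L^\nu$ and the other in $L^{\nu_1}$. Otherwise place the factor with $u_1$ in $L^n$ and the other in $L^{\nu_2}$. The embeddings $W^{n,\nu_2}\subset L^\nu$ and $W^{n,\nu_1}\subset L^n$ hold because $\nu\geq\nu_2$ and $n\geq\nu_1$ for $n\geq5$.

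The equations are locally well posed for profiles in $H^{N+1}$, and a solution continues while this norm stays bounded. This follows by contraction from (\ref{profile}), since $H^N$ is an algebra and $E^{-1}$ maps $L^1\cap H^N$ to $H^{N+1}$. By (\ref{linest}), the $X_N$ norm of a solution is finite on compact time intervals.

\emph{Part (a).} Split the time axis into finitely many intervals on which $\|U\|_{L^2L^\nu}$ is small. On each of them (\ref{linest}) and (\ref{moser}) bound $\|U\|_{X_N}$ by the initial norm. Hence
\be
\|U\|_{X_N(\reals)}<\infty, \label{Ufinite}
\ee
and the sources in (\ref{eom}) lie in $L^1H^N$. So $E\alpha_\varphi$ and $E\alpha_\psi$ converge in $H^N$, which proves the claim for $\psi$.

For $\varphi$ we still need convergence in $L^2$. The dual of (\ref{str}) with $j=2$, $k=\nu_1$, together with $1/\nu_1'=1/\nu+1/2$, gives
\be
\Big\|\int_IE^{-1}e^{itE}J\,dt\Big\|_{L^2}\lesssim\|J\|_{L^2(I)L^{\nu_1'}}\lesssim\|U\|_{L^2(I)L^\nu}\|U\|_{L^\infty(I)L^2}.
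\ee
The same subdivision shows that $\alpha_\varphi$ is bounded in $L^2$. The inequality then shows that it is Cauchy as $t\to\pm\infty$.

\emph{Part (b).} The argument just given bounds the profiles on any interval of existence where $\|U\|_{L^2L^\nu}$ is finite. It thus suffices to bound this norm on the maximal interval. Let $\delta$ be the size of the data.

For $n\geq6$ we have $\nu\geq\nu_1$, so $\|U\|_{L^2L^\nu}\lesssim\|U\|_{X_N}$ by Sobolev embedding. Then (\ref{linest}) and (\ref{moser}) give $\|U\|_{X_N}\lesssim\delta+\|U\|_{X_N}^2$, and a continuity argument gives $\|U\|_{X_N}\lesssim\delta$.

For $n=5$ we have $\nu=\nu_2=10/3$. Let $Z$ range over $1,\partial_i,L_{ij}$. These commute with $E$. Regularity under $L_{ij}$ persists on compact time intervals, because the local flow is smooth and commutes with rotations. For both masses,
\be
\|e^{-itE}\alpha\|_{L^3L^3}\lesssim\|E^{1/2}\alpha\|_{L^2},\qquad\|e^{-itE}\alpha\|_{L^2L^{10/3}}\lesssim\sum_Z\|E^{1/2}Z\alpha\|_{L^2}. \label{n5}
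\ee
The first estimate, and the second for $\kappa>0$, are cases of (\ref{str}). The second for $\kappa=0$ is Sterbenz's estimate for angularly regular data \cite{sterbenz}. For $n=5$ it bounds the $L^2L^{10/3}$ norm by the $\dot H^{1/2}$ norm with slightly more than $1/5$ of an angular derivative.

Compose each estimate in (\ref{n5}) with the dual of the first. The Christ--Kiselev lemma \cite{ck} allows the time integral to be made retarded, since the input time exponent $3/2$ is smaller than the output exponents $3$ and $2$. With $S=\sum_Z\|ZU\|_{L^3L^3}$, the Leibniz rule bounds $Z$ applied to either source by $CS^2$ in $L^{3/2}L^{3/2}$. Therefore
\be
S+\|U\|_{L^2L^{10/3}}\lesssim\delta+S^2,
\ee
and the continuity argument concludes the proof.

\section{Eq. (\ref{key})} \label{appB}

We start from the standard fact that $\vec x/t$ becomes the group velocity at large times (cf.\ \cite{enss}). For a Schwartz function $\gamma$ and $\alpha\in L^2$,
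\be
\big\|\gamma(\vec x/t)\,e^{\mp itE}\alpha-e^{\mp itE}\gamma(\pm\vec v)\,\alpha\big\|_{L^2}\to0\quad\text{as }|t|\to\infty. \label{vel}
\ee
Indeed, the Fourier transform of $e^{itE}e^{i\vec y\cdot\vec x/t}e^{-itE}\alpha$ is
\be
e^{it[E(\vec p)-E(\vec p-\vec y/t)]}\,\hat\alpha(\vec p-\vec y/t),
\ee
which converges in $L^2$ to $e^{i\vec y\cdot\vec v}\hat\alpha$. Integrating over $\vec y$ against the Fourier transform of $\gamma$ gives the upper signs in (\ref{vel}). The lower signs follow from $t\to-t$.

Now put $t=Rs$ and $\gamma_s(\vec y)=f(s,s\vec y)$, which is Schwartz for $s\neq0$. Then $f_R\,dt=\gamma_s(\vec x/t)\,ds$. With $\alpha=\alpha_u(\pm\infty)$, Proposition \ref{prop1} gives $u=\frac12(e^{-itE}\alpha+e^{itE}\bar\alpha)+o(1)$ in $L^2$ as $t\to\pm\infty$. The integrand in (\ref{key}) has norm $O((1+|s|)^{-2})$, uniformly in $R$. By (\ref{vel}) and dominated convergence,
\be
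\int_0^{\pm\infty}dt\,e^{itE}(f_Ru)=\frac12\int_0^{\pm\infty}ds\,\Big[\gamma_s(\vec v)\,\alpha+e^{2iRsE}\gamma_s(-\vec v)\,\bar\alpha\Big]+o(1).
\ee
The first term is $\frac12\Lambda(1,\vec v)\alpha$ by (\ref{ray}).

To treat the second, approximate $s\mapsto\gamma_s(-\vec v)\bar\alpha$ by step functions in $L^1(ds;L^2)$. Each step produces the multiplier $\int_{s_1}^{s_2}e^{2iRsE}ds$, which is bounded by $\min\{s_2-s_1,1/(RE)\}$ and so tends to zero strongly. The second term therefore vanishes in the limit, and (\ref{key}) follows.

\section{Operator $\K$ and Proposition \ref{prop2}} \label{appC}

The Cauchy data of $\varphi^{(R)}(x)=R^{n-2}\varphi(Rx)$ are bounded by $Cr^{2-n}$ and $Cr^{1-n}$. They converge pointwise for $r>0$ to
\be
(r^{2-n}\chi_0,\ r^{1-n}\chi_1). \label{hom}
\ee

Given a test function $\eta$ supported in $r>|t|$, solve $P_0\tilde\eta=\eta$ with $\tilde\eta=0$ at late times. For $t\geq0$ the support of $\tilde\eta$ is a compact subset of $r>t$. By Green's identity, $\int_{t>0}\varphi^{(R)}\eta$ is a pairing of the Cauchy data of $\varphi^{(R)}$ and $\tilde\eta$, plus
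\be
\int_0^\infty ds\int d^nx\,J(Rs,\vec x)\,\tilde\eta(s,\vec x/R).
\ee
This term tends to zero by (\ref{vel}) and dominated convergence, since $\tilde\eta(s,\pm s\vec v)=0$ for $|\vec v|\leq1$. The same holds for $t<0$. Thus $\varphi^{(R)}$ converges in $r>|t|$ to the free solution with data (\ref{hom}).

Let $Y_l$ be a spherical harmonic. For a field $r^{2-n}F(z)Y_l(\xh)$ with $z=t/r$, the wave equation is Gegenbauer's equation,
\be
(1-z^2)F''-(n-1)zF'+l(l+n-2)F=0 .
\ee
The field is even under $x\to-x$ exactly when $F$ has parity $(-1)^l$, that is, when $F\propto C_l$. This gives (\ref{Phi}), with
\be
\chi_{0,l}=\frac{C_l(0)}{C_l(1)}\,\sigma_l\quad(l\text{ even}),\qquad\chi_{1,l}=\frac{C_l'(0)}{C_l(1)}\,\sigma_l\quad(l\text{ odd}). \label{chisig}
\ee
With $\beta=(n-2)/2$, the required values are $C_l(1)=\Gamma(l+2\beta)/(\Gamma(2\beta)\,l!)$ and
\be
C_l(0)=\frac{(-1)^{l/2}\,\Gamma(\frac l2+\beta)}{\Gamma(\beta)\Gamma(\frac l2+1)}\quad(l\text{ even}),\qquad C_l'(0)=\frac{2(-1)^{(l-1)/2}\,\Gamma(\frac{l+1}2+\beta)}{\Gamma(\beta)\Gamma(\frac{l+1}2)}\quad(l\text{ odd}).
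\ee
The inverses of the ratios in (\ref{chisig}) grow at most polynomially in $l$, so $\sigma$ is smooth.

After rescaling $\vec x$, $Q_R[\e]$ is the symplectic product of $\varphi^{(R)}$ with $f$ at $t=0$. By dominated convergence it tends to the product of (\ref{hom}) with $f$. The amplitude $a_\infty$ of (\ref{hom}) is homogeneous of degree $-1$. The limit is therefore $\int d\qh\,\e\,Q$ with $Q(\qh)=\Re a_\infty(\qh)$. We evaluate it using the classical formula \cite{steinweiss}
\be
\widehat{r^{-b}Y_l}(\vec p)=(-i)^l\,2^{n-b}\pi^{n/2}\,\frac{\Gamma(\frac{l+n-b}2)}{\Gamma(\frac{l+b}2)}\,|\vec p|^{b-n}\,Y_l(\hat p),\qquad0<b<n .
\ee
Since $a_\infty=|\vec p|\,\widehat{r^{2-n}\chi_0}+i\,\widehat{r^{1-n}\chi_1}$, we find
\be
Q_l=\begin{cases}(-1)^{l/2}\,4\pi^{n/2}\,\dfrac{\Gamma(\frac l2+1)}{\Gamma(\frac l2+\beta)}\,\chi_{0,l},&l\text{ even},\\[12pt](-1)^{(l-1)/2}\,2\pi^{n/2}\,\dfrac{\Gamma(\frac{l+1}2)}{\Gamma(\frac{l+1}2+\beta)}\,\chi_{1,l},&l\text{ odd}.\end{cases}
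\ee
Inserting (\ref{chisig}) gives the same expression for both parities,
\be
Q_l=\frac{4\pi^{n/2}}{\Gamma(\beta)\,C_l(1)}\,\sigma_l=\frac{(4\pi)^m\,\Gamma(m)\,l!}{\Gamma(l+2m-1)}\,\sigma_l ,
\ee
where the last step uses $\beta=m-\frac12$ and the duplication formula. This is (\ref{sigQ}).

By the Funk--Hecke formula, the kernel $(1-\qh\cdot\xh)^{-1}$ on $S^{2m}$ has eigenvalues $\frac12(4\pi)^m\Gamma(m-1)\,l!/\Gamma(l+2m-1)$. This gives the stated kernel of $\K^{-1}$.

Finally, for integer $m$ the operator in \cite{cc} is $-[(-4\pi)^m(m-1)!]^{-1}\prod_{k=1}^{m-1}\Delta_k$, with $\Delta_k=\Delta_{S^{2m}}-(m-k)(m+k-1)$. The eigenvalues of $-\Delta_k$ are $(l+m-k)(l+m+k-1)$, and their product over $k$ is $\Gamma(l+2m-1)/l!$. So that operator coincides with $\K$.

\begin{thebibliography}{99}
\bibitem{ccm} M.~Campiglia, L.~Coito and S.~Mizera, ``Can scalars have asymptotic symmetries?,'' arXiv:1703.07885.
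\bibitem{cc} M.~Campiglia and L.~Coito, ``Asymptotic charges from soft scalars in even dimensions,'' arXiv:1711.05773.
\bibitem{cfhs} M.~Campiglia, L.~Freidel, F.~Hopfmueller and R.~M.~Soni, ``Scalar asymptotic charges and dual large gauge transformations,'' arXiv:1810.04213.
\bibitem{fh} D.~Francia and C.~Heissenberg, ``Two-form asymptotic symmetries and scalar soft theorems,'' arXiv:1810.05634.
\bibitem{ht} M.~Henneaux and C.~Troessaert, ``Asymptotic structure of a massless scalar field and its dual two-form field at spatial infinity,'' arXiv:1812.07445.
\bibitem{bgp} M.~Brice\~no, H.~A.~Gonz\'alez and A.~P\'erez, ``Scalar subleading soft theorems from an infinite tower of charges,'' arXiv:2504.08612.
\bibitem{bgl} M.~Brice\~no, H.~A.~Gonz\'alez and O.~Labrin, ``Logarithmic scalar soft factorization from matching conditions,'' arXiv:2611.34791.
\bibitem{sw} G.~Satishchandran and R.~M.~Wald, ``Asymptotic behavior of massless fields and the memory effect,'' arXiv:1901.05942.
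\bibitem{fuhe} O.~Fuentealba and M.~Henneaux, ``Logarithmic matching between past infinity and future infinity: The massless scalar field,'' arXiv:2412.05088.
\bibitem{hm} T.~He and P.~Mitra, ``Asymptotic symmetries and Weinberg's soft photon theorem in Mink$_{d+2}$,'' arXiv:1903.02608.
\bibitem{rx} A.-M.~Raclariu and B.~Xiong, ``On memory effects in odd spacetime dimensions,'' arXiv:2610.35283.
\bibitem{buchholz} D.~Buchholz, ``Gauss' law and the infraparticle problem,'' Phys.\ Lett.\ B {\bf 174}, 331 (1986).
\bibitem{herdegen} A.~Herdegen, ``Asymptotic structure of electrodynamics revisited,'' arXiv:1604.04170.
\bibitem{ms} M.~Mirbabayi and M.~Simonovi\'c, ``Weinberg soft theorems from Weinberg adiabatic modes,'' arXiv:1602.05196.
\bibitem{mp} E.~Mitidieri and S.~I.~Pohozaev, ``A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities,'' Proc.\ Steklov Inst.\ Math.\ {\bf 234}, 1 (2001).
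\bibitem{tw} H.~Takamura and K.~Wakasa, ``The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions,'' arXiv:1103.2584.
\bibitem{kt} M.~Keel and T.~Tao, ``Endpoint Strichartz estimates,'' Amer.\ J.\ Math.\ {\bf 120}, 955 (1998).
\bibitem{mno} S.~Machihara, K.~Nakanishi and T.~Ozawa, ``Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation,'' Rev.\ Mat.\ Iberoam.\ {\bf 19}, 179 (2003).
\bibitem{zz} J.~Zhang and J.~Zheng, ``Strichartz estimate and nonlinear Klein--Gordon on non-trapping scattering space,'' arXiv:1606.00959.
\bibitem{sterbenz} J.~Sterbenz, with an appendix by I.~Rodnianski, ``Angular regularity and Strichartz estimates for the wave equation,'' arXiv:math/0402192.
\bibitem{ck} M.~Christ and A.~Kiselev, ``Maximal functions associated to filtrations,'' J.\ Funct.\ Anal.\ {\bf 179}, 409 (2001).
\bibitem{enss} V.~Enss, ``Asymptotic observables on scattering states,'' Commun.\ Math.\ Phys.\ {\bf 89}, 245 (1983).
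\bibitem{steinweiss} E.~M.~Stein and G.~Weiss, {\it Introduction to Fourier Analysis on Euclidean Spaces} (Princeton University Press, 1971), Ch.~IV.
\end{thebibliography}

\end{document}
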